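\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\es{\varnothing}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\sB{{\mathcal B}}
\newcommand\sG{{\mathcal G}}
\newcommand\sP{{\mathcal P}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\sS{{\mathcal S}}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\De{\Delta}
\newcommand\ga{\gamma}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
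\newcommand\de{\delta}
\newcommand\eps{\epsilon}
\newcommand\oo{\infty}
\newcommand\pd{\partial}
\newcommand\mut{\mu_{\text{\rm T}}}
\renewcommand\labelenumi{\rm(\alph{enumi})}

\title{Trails and patterns without height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-avoiding walk, trail, connective constant, quasi-transitive graph,
pattern theorem, end, measure of maximal entropy}
\subjclass[2010]{05C30, 60K35, 82B20, 37B10}

\begin{document}

\begin{abstract}
A \emph{self-avoiding walk} (SAW) may not repeat a vertex, and a \emph{trail} may not repeat
an edge. The exponential growth rates of their numbers are the connective constant $\mu$ and the
trail constant $\mut$. We prove that an infinite, connected, locally finite, vertex-transitive graph
satisfies $\mu<\mut$ if and only if its degree is at least $4$ and it is not a tree. This answers a
question of Grimmett, who obtained the inequality for graphs with a transitive height function.
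More generally, we determine exactly which quasi-transitive graphs satisfy $\mu<\mut$.
The main step is a pattern theorem, for SAWs and for trails, that holds on every quasi-transitive graph
and for every pattern capable of occurring arbitrarily often, when a pattern is identified with its reversal.
Its proof combines a measure of maximal entropy with the geometry of ends.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

A walk on a graph $G=(V,E)$ is a \emph{self-avoiding walk} (SAW) if its vertices are distinct, and
a \emph{trail} if its edges are distinct. An account of SAWs may be found in \cite{ms}; the enumeration of
trails goes back to Malakis \cite{Mal} and Guttmann \cite{AJG}.

Write $\sQ$ for the class of infinite, connected, locally finite, quasi-transitive simple graphs, and $\sG$ for
its vertex-transitive members. Given $G\in\sQ$, choose one vertex from each orbit, and let $\sigma_n$ and
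$\tau_n$ count the $n$-step SAWs and trails that start at a chosen vertex. Both sequences are
submultiplicative, and so we may define the \emph{connective constant} (see \cite{jmhII}) and the
\emph{trail constant} by
\[
\mu=\lim_{n\to\oo}\sigma_n^{1/n},\qquad \mut=\lim_{n\to\oo}\tau_n^{1/n}.
\]
Plainly $\mu\le\mut$, with equality for trees and for graphs whose degrees do not exceed $3$. Grimmett asked
whether these are the only cases of equality in $\sG$.

\begin{question}[{\cite[Question 1.1]{Gr}}]\label{qn}
Does $\mu<\mut$ hold for every $G\in\sG$ of degree at least $4$ that is not a tree?
\end{question}

An argument for $\ZZ^d$ was sketched in \cite{AJG}. The answer is shown in \cite[Thm 1.2]{Gr} to be
positive when $G$ has a transitive height function, in the sense of \cite{GL-loc}. We show that it is
positive in general.

\begin{theorem}\label{thm:main}
Let $G\in\sG$. Then $\mu<\mut$ if and only if the degree of $G$ is at least $4$ and $G$ contains a cycle.
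\end{theorem}

The theorem covers graphs whose height functions are only quasi-transitive, and also graphs with no height
function at all. Among the latter are the standard Cayley graph of the Higman group (see \cite{GL2017}) and
the Cayley graphs of infinite, finitely generated torsion groups (see \cite{AB}).

For quasi-transitive graphs, the matter is not decided by degrees and cycles alone
(see Example \ref{ex:sharp}). The following criterion is phrased in terms of ends, which are recalled in
Section \ref{sec:not}.

\begin{theorem}\label{thm:crit}
Let $G\in\sQ$.
\begin{enumerate}
\item If $G$ has one end, then $\mu<\mut$ if and only if some doubly infinite trail is not a SAW.
\item If $G$ has more than one end, then $\mu<\mut$ if and only if, for every end $\xi$, there is a doubly
infinite trail that is not a SAW and has exactly one tail converging to $\xi$.
\end{enumerate}
\end{theorem}

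Both results are derived from a pattern theorem, Theorem \ref{thm:pattern}, which asserts the following for
every $G\in\sQ$. If a finite walk can appear arbitrarily many times in a SAW, then it or its reversal appears
with positive density in all but an exponentially small fraction of SAWs; and the same is true of trails.
The original theorem of this type is that of Kesten \cite{HK63} for $\ZZ^d$. Versions for transitive graphs with
a height function, and for a restricted family of patterns, are given in \cite[Thms 4.5, 4.7]{Gr}.

Here is the idea of the proof. One would like to insert the pattern at many places of a walk that lacks it.
On a general graph, it is unclear how large an alteration is needed, and distant parts of the walk may be in
the way. We therefore sample the walk from a stationary measure of maximal entropy on \emph{doubly infinite}
pattern-free walks. It then suffices to find, in each such walk, a single opportunity for alteration, of any
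finite size. Stationarity turns this into a positive density of identical opportunities. If the two tails of
the walk account for all the ends of $G$, an opportunity is supplied by Menger's theorem. Otherwise, a local
alteration may be impossible, as is pointed out in \cite[Example 4.8]{Gr}. In that case the walk passes beside
an infinite branch of $G$ that it never enters, and we use such branches to take the walk apart and
reassemble it. The method yields no numerical lower bound for $\mut-\mu$.

Section \ref{sec:not} contains notation. The pattern theorem is stated and compared with earlier work in
Section \ref{sec:patt}, and is proved in Section \ref{sec:proof}. Theorems \ref{thm:main} and \ref{thm:crit}
are proved in Section \ref{sec:trail}. The proofs rely only on textbook results from graph theory and
ergodic theory.

\section{Preliminaries}\label{sec:not}

Throughout, $G=(V,E)\in\sQ$, and $\Ga\le\Aut(G)$ has finitely many orbits on $V$. We fix a set $O$ of orbit
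representatives. Images under $\Ga$ are called \emph{translates}. The maximum degree is $\De$, the graph-distance
is $d$, and $\La(x,r)=\{y: d(x,y)\le r\}$. A set of vertices is called connected if it induces a connected
subgraph.

For a finite or infinite walk $w=(w_i)$, we write $w[s,t]=(w_s,\dots,w_t)$. The number of steps of $w$ is $|w|$.
When no confusion can arise, we identify a walk with its set of vertices. A \emph{ray} is a singly infinite SAW.
A \emph{cycle} is a closed walk with at least three steps that repeats no vertex except its first. A trail is a SAW
if and only if none of its subwalks is a cycle. A trail visits any vertex at most $\De$ times.

\begin{lemma}\label{lem:transl}
If $C\subseteq V$ is infinite and only finitely many edges leave $C$, then every finite set of vertices has a
translate inside $C$.
\end{lemma}

\begin{proof}
The set $C$ contains balls of arbitrarily large radius, and every vertex is within a bounded distance of every orbit.
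\end{proof}

An \emph{end} $\xi$ is a choice, for each finite $K\subseteq V$, of a component $C(K,\xi)$ of $G-K$, in such a
way that $C(K',\xi)\subseteq C(K,\xi)$ when $K\subseteq K'$. These components are infinite. A sequence of vertices
\emph{converges} to $\xi$ if it lies eventually in every $C(K,\xi)$. A singly infinite trail visits each
finite set finitely often, and hence converges to an end. The limits of the two tails of a doubly infinite
trail $w$ are denoted $w_{-\oo}$ and $w_{+\oo}$. We use the following standard facts
(see \cite[Chap.\ 8]{Die} for background).
\begin{itemize}
\item[(E1)] There is a ray from any given vertex to any given end, and any two distinct ends are joined by a
doubly infinite SAW.
\item[(E2)] A sequence of vertices that visits each finite set finitely often has a subsequence converging to an end.
\item[(E3)] Two singly infinite trails with different limits share only finitely many vertices. Two with the same
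limit are joined by a SAW (possibly with no steps) that avoids any prescribed finite set.
\end{itemize}

We treat SAWs and trails together. In the \emph{SAW model} a \emph{cell} is a vertex, and in the
\emph{trail model} a cell is an edge. In either model, a walk is \emph{admissible} if it uses no cell twice.
Let $c_n$ be the number of $n$-step admissible walks starting in $O$. The number starting at any given vertex is at most
$c_n$, so that $c_{m+n}\le c_mc_n$. The limit
\[
\ka=\lim_{n\to\oo}c_n^{1/n}\ge1
\]
equals $\mu$ or $\mut$, according to the model.

\section{A pattern theorem for quasi-transitive graphs}\label{sec:patt}

Fix one of the two models.

\begin{definition}
A \emph{pattern} is a finite admissible walk $p$ with $|p|\ge1$. It \emph{occurs} at time $t$ in a walk $w$ if
$w[t,t+|p|]$ or its reversal is a translate of $p$. It is \emph{proper} if, for every $k$, there is a finite
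admissible walk in which it occurs at $k$ or more times.
\end{definition}

\begin{theorem}[Pattern theorem for SAWs and trails]\label{thm:pattern}
Let $G\in\sQ$, and let $p$ be a proper pattern. Let $c_n(p,\eps)$ be the number of $n$-step admissible walks
starting in $O$ in which $p$ occurs at most $\eps n$ times. There exists $\eps>0$ such that
\[
\limsup_{n\to\oo}c_n(p,\eps)^{1/n}<\ka.
\]
\end{theorem}

The conclusion evidently fails for every pattern that is not proper. Reversals cannot be omitted from the
definition of occurrence: consider a single rightward step in $\ZZ$, with $\Ga$ the group of shifts.

We shall prove a more precise statement. Let $\sP$ be a set of patterns, possibly infinite. A walk is called
\emph{$\sP$-free} if it is admissible and no member of $\sP$ occurs in it. The number $c_n(\sP)$ of $n$-step
$\sP$-free walks starting in $O$ is submultiplicative, and we set $\ka(\sP)=\lim_{n\to\oo} c_n(\sP)^{1/n}$.

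\begin{theorem}\label{thm:equiv}
Let $G\in\sQ$, and let $\sP$ be a set of patterns. The following are equivalent.
\begin{enumerate}
\item Some member of $\sP$ is proper.
\item For every end $\xi$, some member of $\sP$ occurs in a doubly infinite admissible walk $q$ such that
$q_{-\oo}=\xi$ and, if $G$ has more than one end, $q_{+\oo}\ne\xi$.
\item $\ka(\sP)<\ka$.
\end{enumerate}
\end{theorem}

\begin{remark}[Relationship to earlier pattern theorems]
For SAWs on $\ZZ^d$, Theorem \ref{thm:pattern} is Kesten's theorem \cite{HK63}, \cite[Chap.\ 7]{ms}, except
that reversals are not needed there. The theorems of \cite[Sect.\ 4]{Gr} follow a method of Hammersley that is
described in \cite{Rens96}. They assume a height function, and they apply to patterns that lie in a bridge, have no
cut-edge, and are outside a certain exceptional set. Such patterns are proper, since bridges can be strung together.
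Arguments in Kesten's style have been used for particular local events by Grimmett and Li \cite{GL14} and, on graphs
with several ends, by Li \cite{Li} and by Lehner, Lindorfer, and Panagiotis \cite{LLP}.
\end{remark}

\begin{remark}[Sources of the method]
Grimmett, Holroyd, and Peres \cite{GHP} showed that SAWs with a doubly infinite extension have growth rate $\mu$.
Aubrun and Bitar \cite{AB} studied the doubly infinite SAWs of a Cayley graph as a subshift of entropy $\log\mu$.
The replacement of words under a measure of maximal entropy is a known device in symbolic dynamics;
see \cite{GRP}. The count in Proposition \ref{prop:switch}, in which a small proportion of the available
alterations are made, is Kesten's. Moving parts of a walk across finite cuts by automorphisms is a feature of
\cite{Li,LLP}. The passages of Section \ref{ssec:gates} play the role of the bridges in Hammersley's method. The
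splitting and reversal in Section \ref{ssec:pieces} are modelled on \cite{HW62,GL-loc,Lin20}.
\end{remark}

\section{Proofs of Theorems \ref{thm:pattern} and \ref{thm:equiv}}\label{sec:proof}

The substantial part of Theorem \ref{thm:equiv} is that (b) implies (c). We deal first with the remainder.

\subsection{The elementary implications}\label{ssec:easy}

For a pattern $p=(p_0,\dots,p_r)$, let $G_p$ be obtained from $G$ by deleting the edges of $p$ and, in the SAW
model, the vertices $p_1,\dots,p_{r-1}$ also. A \emph{pair of arms} for $p$ consists of two singly infinite
admissible walks of $G_p$, starting at $p_0$ and $p_r$, with no common cell. Pairs of arms correspond to extensions
of $p$ to doubly infinite admissible walks.

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
Let $p\in\sP$ be proper, with $r$ steps. By considering the middle one of $2n+1$ occurrences, we see that $p$ can be
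extended admissibly by $n$ steps in both directions. By K\"onig's lemma, $p$ has a pair of arms. This proves (b) when
$G$ has one end.

Let $\xi$, $\eta$ be distinct ends, and let $w$ be a finite admissible walk with more than $2\De(r+1)$ occurrences
of $p$. By (E1), there are rays to $\xi$ and to $\eta$ that meet $w$ in their initial vertices only. A vertex
belongs to at most $\De(r+1)$ occurrences, so some occurrence $p'=w[t,t+r]$ contains neither initial vertex.
The two rays lie in $G_{p'}$, as do the parts of $w$ before and after $p'$. Therefore, for each
$\zeta\in\{\xi,\eta\}$, the graph $G_{p'}$ contains a ray $R_\zeta$ from an endvertex of $p'$ to $\zeta$.

Suppose we have a pair of arms for $p'$, neither of which converges to $\zeta$. By (E3), $R_\zeta$ has a last vertex
lying on an arm. Follow that arm to this vertex, and continue along $R_\zeta$. With the other arm unchanged, this
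is a new pair of arms, one of which has been redirected to $\zeta$.

Now take any pair of arms for $p'$. If neither converges to $\xi$, redirect one of them to $\xi$. If both converge
to $\xi$, redirect one of them to $\eta$. In all cases, exactly one of the resulting arms converges to $\xi$, and
(b) follows on orienting the doubly infinite walk suitably.
\end{proof}

\begin{proof}[Proof that {\rm(c)} implies {\rm(a)}]
Choose $m$ such that $c_m(\sP)<\ka^m$. Divide an $n$-step walk into $\lfloor n/m\rfloor$ consecutive blocks of
$m$ steps, and a remainder. For $0<\eps<1/(2m)$ and large $n$, the number of $n$-step admissible walks from $O$ in
which at most $\eps n$ blocks fail to be $\sP$-free is no greater than
\begin{equation}\label{eq:blocks}
|O|\De^m\sum_{0\le j\le\eps n}\binom nj\De^{mj}c_m(\sP)^{\lfloor n/m\rfloor-j}.
\end{equation}
The exponential growth rate of \eqref{eq:blocks} tends to $c_m(\sP)^{1/m}$ as $\eps\downarrow0$, and so is less than
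$\ka$ for some $\eps>0$. In particular, for large $n$, some admissible walk has more than $\eps n$ blocks containing
an occurrence of a member of $\sP$. Up to translation there are only finitely many patterns with at most $m$ steps,
and therefore some member of $\sP$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pattern}, given Theorem \ref{thm:equiv}]
Statement (c) holds for $\sP=\{p\}$, and $c_n(p,\eps)$ is bounded above by \eqref{eq:blocks}.
\end{proof}

For the rest of this section we assume (b), and we write $\la=\ka(\sP)$. Our goal is to show that $\la<\ka$.
We may suppose that $\la>0$.

\subsection{From one opportunity to many}\label{ssec:ent}

\begin{definition}\label{def:stencil}
A \emph{stencil} is a pair $(u,F)$, where $u$ is a finite walk (possibly with no steps) and $F$ is a finite subset
of $V\cup E$. It \emph{fits} a walk $w$ at time $t$ if there exists $\ga\in\Ga$ such that $w[t,t+|u|]=\ga u$ and
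$w$ uses no member of $\ga F$.

The stencil is \emph{abundant} if, for every integer $L\ge1$, there exist $\al>0$ and sets $W_n$ of $n$-step
$\sP$-free walks starting in $O$, such that:
\begin{itemize}
\item[(i)] $|W_n|^{1/n}\to\la$ as $n\to\oo$;
\item[(ii)] each $w\in W_n$ has a set $T(w)$ of at least $\al n$ times at which the stencil fits, and
$d(w_s,w_t)>L$ for distinct $s,t\in T(w)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:abund}
Let $\sS$ be a set of stencils such that every doubly infinite $\sP$-free walk is fitted, at some time, by some
member of $\sS$. Then some member of $\sS$ is abundant.
\end{proposition}

We need the existence of ergodic measures of maximal entropy, in the following form (see
\cite[Chaps 7, 8]{Wal}). Let $\Sigma$ be a finite alphabet, and let $X\subseteq\Sigma^\ZZ$ be non-empty, closed, and
shift-invariant. Let $X_n$ be the set of words of length $n$ appearing in members of $X$, and let
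$h(X)=\lim_{n\to\oo} n^{-1}\log|X_n|$. Then $X$ supports an ergodic, shift-invariant probability measure under which
the Shannon entropy $H_n$ of $n$ consecutive letters satisfies $H_n/n\to h(X)$.

\begin{proof}
We first encode walks as words. Let $\Sigma$ be the set of ordered pairs $e=(e^-,e^+)$ of neighbours with
$e^-\in O$. For $e\in\Sigma$, let $o(e)\in O$ represent the orbit of $e^+$, and fix $g_e\in\Ga$ with
$g_eo(e)=e^+$. Consider sequences $x=(x_k)$ of letters, indexed by $\{0,\dots,n-1\}$ or by $\ZZ$, that satisfy
$x_{k+1}^-=o(x_k)$ throughout. Such a sequence determines elements $h_k\in\Ga$ and a walk $w=w(x)$ by
\[
h_0=1,\qquad h_{k+1}=h_kg_{x_k},\qquad (w_k,w_{k+1})=(h_kx_k^-,h_kx_k^+).
\]
For $n\ge1$, this is a bijection between such words of length $n$ and $n$-step walks starting in $O$. A subword
encodes a translate of the corresponding subwalk. Likewise, shifting a doubly infinite sequence has the effect of
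shifting the time-parameter of the walk and applying a member of $\Ga$.

Let $X$ be the set of doubly infinite sequences that encode $\sP$-free walks. It is closed and shift-invariant. Fix
$m\ge1$. By compactness, there exists $j$ such that, if a word of length $m+2j$ encodes a $\sP$-free walk, then its
central subword of length $m$ lies in $X_m$. Hence $c_{km+2j}(\sP)\le|\Sigma|^{2j}|X_m|^k$ for all $k\ge1$, and so
\[
\la^m\le|X_m|\le c_m(\sP).
\]
Thus $X\ne\es$ and $h(X)=\log\la$. Let $\nu$ be an ergodic measure as above.

There are only countably many stencils. The event that a given stencil fits $w(x)$ at a given time is a countable
union of closed sets, and its probability does not depend on the time. By hypothesis, therefore, some
$(u,F)\in\sS$ fits at time $0$ with probability $\beta>0$. Let $E_n$ be the event that it fits at $\beta n/2$ or more
times in $[0,n-|u|]$. By the ergodic theorem, $\nu(E_n)\to1$. Let
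\[
W_n=\{w(x)[0,n]: x\in E_n\}.
\]
By conditioning on whether or not $E_n$ occurs, we find that
\[
H_n\le\log2+\log|W_n|+(1-\nu(E_n))\,n\log|\Sigma|.
\]
Since $|W_n|\le c_n(\sP)$, we obtain (i). The stencil fits every $w\in W_n$ at $\beta n/2$ or more times. An
admissible walk visits a ball of radius $L$ at most $\De^{L+2}$ times, and a greedy selection gives (ii) with
$\al=\frac12\beta\De^{-L-2}$.
\end{proof}

We shall use two kinds of stencil, arising from `switches' and from `gates'. We show that every doubly infinite
$\sP$-free walk is fitted by one of them, and that the abundance of any one of them implies $\la<\ka$.

\subsection{Switches}\label{ssec:switch}

Let $u$, $u'$ be finite admissible walks with the same initial vertex and the same final vertex, and suppose that a
member of $\sP$ occurs in $u'$. Let $F$ be the set of cells used by $u'$ but not by $u$. We call the stencil $(u,F)$ a
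\emph{switch}. If it fits an admissible walk by means of $\ga\in\Ga$, then the walk remains admissible when $\ga u$ is
replaced by $\ga u'$.

\begin{lemma}\label{lem:link}
Let $w$ be a doubly infinite admissible walk, and suppose that $G$ has no end other than $w_{-\oo}$ and $w_{+\oo}$
(which may coincide). Then some switch fits $w$.
\end{lemma}

\begin{proof}
By (b), there is a doubly infinite admissible walk $q$ with $q_{-\oo}=w_{-\oo}$ and $q_{+\oo}=w_{+\oo}$ that
contains an occurrence $p=(p_0,\dots,p_r)$ of a member of $\sP$. Let $q^-$, $q^+$ be the arms of $p$ in $q$. Choose
$m\ge1$ so large that the tails $w^\pm=(w_{\pm m},w_{\pm(m+1)},\dots)$ contain no vertex of $p$. If $G$ has two ends,
we require in addition, using (E3), that $w^+\cap q^-=w^-\cap q^+=\es$.

For each pair $i,j\in\{-,+\}$ such that $q^i$ and $w^j$ have the same limit, use (E3) twice to choose two
vertex-disjoint SAWs that join $q^i$ to $w^j$ and avoid the vertices of $p$. Call these SAWs \emph{rungs}. Take
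finite initial segments of $q^-$ and $q^+$ containing the starting points of their rungs. Next, choose $s<-m$ and
$t>m$ such that no $w_k$ with $k\le s$ or $k\ge t$ lies in a rung or in either of these two segments. Let $H$ be the
finite subgraph of $G_p$ formed by the rungs, the two segments of $q$, and the two segments $w[s,-m]$ and $w[m,t]$.

Add a new vertex $x$ with edges to $p_0$ and $p_r$, and a new vertex $y$ with edges to $w_s$ and $w_t$. Parallel
edges are allowed here. We regard each of the four new edges as part of the corresponding segment.

Let $z$ be a cell of the enlarged graph, other than $x$ and $y$. It lies in at most one segment of $q$ and at most
one segment of $w$. Therefore, $z$ is absent from the segments of some $q^i$ and $w^j$ having the same limit;
if there are two ends, this uses the additional requirement on $m$. It is absent also from one of the two rungs
joining these segments. Hence $z$ does not separate $x$ from $y$.

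By the vertex or edge form of Menger's theorem, as appropriate, $H$ contains two SAWs with no common cell that join
$p_0$ and $p_r$ to $w_s$ and $w_t$, in some order. Together with $p$ or its reversal, they form an admissible walk $u'$
from $w_s$ to $w_t$. Every cell of $H$ or of $p$ that is used by $w$ is a cell of $u:=w[s,t]$. Thus the switch
given by $u$ and $u'$ fits $w$ at time $s$.
\end{proof}

\begin{proposition}\label{prop:switch}
If some switch is abundant, then $\la<\ka$.
\end{proposition}

\begin{proof}
Let the switch be given by $u$ and $u'$, with $l$ and $l'$ steps, and let $p\in\sP$ occur in $u'$. Take
$L=2(l+l')$ in Definition \ref{def:stencil}. Given $w\in W_n$ and a $k$-element set $I\subseteq T(w)$, make the
replacement at every time of $I$. The replacements take place in disjoint balls, and so the outcome is an
admissible walk $w'$ from $O$ with $n+k(l'-l)$ steps.

Since $w$ is $\sP$-free, every occurrence of $p$ in $w'$ includes a step of an inserted walk. There are thus at most
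$k(l'+|p|)$ occurrences. Each inserted walk begins a fixed number of steps before one of them. Given $w'$, there are
therefore at most $2^{k(l'+|p|)}$ possibilities for the positions of the inserted walks, and then at most $\De^{kl}$
possibilities for the walks that they replaced. These data determine $(w,I)$. With $D=2^{l'+|p|}\De^l$, we deduce that
\[
|W_n|\binom{\lceil\al n\rceil}{k}\le D^kc_{n+k(l'-l)}.
\]
Let $k=\lfloor\de n\rfloor$ with $\de>0$ small. The binomial coefficient is at least $(\al/\de)^k$. On taking $n$th
roots and passing to the limit, we obtain
\[
\la\le\ka\bigl(\de D\ka^{l'-l}/\al\bigr)^\de,
\]
which is less than $\ka$ for sufficiently small $\de$.
\end{proof}

The proof is now complete for one-ended graphs. The next two subsections deal with walks that miss an end.

\subsection{Gates and passages}\label{ssec:gates}

A \emph{gate} is a quadruple $(A,B,a,b)$, where $A$ and $B$ are infinite connected sets that partition $V$, only finitely
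many edges join $A$ to $B$, and $a\in A$ and $b\in B$ are neighbours. Let $\pd$ be the set of endvertices of the edges
joining $A$ to $B$. The \emph{stencil of the gate} is $(u,F)$, where $u$ is the zero-step walk at $a$ and $F=\pd\cap B$. It
fits $w$ at time $t$ if and only if $w_t=\ga a$ and $w\subseteq\ga A$ for some $\ga\in\Ga$.

\begin{lemma}\label{lem:gate}
Let $w$ be a doubly infinite admissible walk, and suppose that $G$ has an end $\eta\notin\{w_{-\oo},w_{+\oo}\}$.
Then the stencil of some gate fits $w$.
\end{lemma}

\begin{proof}
For a suitable finite $K$, the walk visits $C(K,\eta)$ only finitely often. After enlarging $K$, it does not visit this
set at all. Take a shortest SAW from $C(K,\eta)$ to $w$, and let $a$ be its last vertex and $b$ its penultimate vertex.
Let $B_0$ consist of $C(K,\eta)$ and the vertices of this SAW other than $a$. Then $B_0$ is infinite, connected, and
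disjoint from $w$, and only finitely many edges leave it. Let $A$ be the component of $G-B_0$ that contains $w$, and let
$B=V\setminus A$. Every other component of $G-B_0$ is adjacent to $B_0$, so $B$ is connected. Every edge leaving $A$ ends
in $B_0$. Thus $(A,B,a,b)$ is a gate with the required property.
\end{proof}

Until the end of Section \ref{ssec:pieces}, we fix a gate $(A,B,a,b)$ \emph{whose stencil is abundant}. Since $A$ and
$B$ each contain a ray, $G$ has more than one end. Choose an integer $\rho\ge1$ so large that the ball $N=\La(a,\rho)$
contains $\pd$, every vertex of $\pd\cap A$ is joined to $a$ within $A\cap N$, and every vertex of $\pd\cap B$ is joined
to $b$ within $B\cap N$.

\begin{lemma}\label{lem:geom}
Let $g,g'\in\Ga$ and $S,S'\in\{A,B\}$.
\begin{enumerate}
\item A connected set that is disjoint from $gN$ lies in $gA$ or in $gB$.
\item If $C$ is connected and contains $gN$, then $C\cap gS$ is connected.
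\item If $d(ga,g'a)>2\rho$, $g'a\in gS$, and $ga\in g'S'$, then $gS\cup g'S'=V$.
\item The set $B$ has two disjoint translates.
\item Suppose that $S$ has two disjoint translates. If $K\ne\es$ is finite and connected, then every infinite
component of $G-K$ contains a translate of $S\cup N$.
\item There is an end $\xi$ such that, for every finite $K$, the set $C(K,\xi)$ contains a translate of $A\cup N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This holds since $\pd\subseteq N$.

(b) From any vertex of $C\cap gS$, walk within $C$ until first meeting $g\pd$. This walk stays in $gS$. It may be
continued within $g(S\cap N)$ to whichever of $ga$, $gb$ lies in $gS$.

(c) The balls $gN$ and $g'N$ are disjoint, so that $gN\subseteq g'S'$ and $g'N\subseteq gS$ by (a). The connected
set $V\setminus g'S'$ is therefore disjoint from $gN$, and it meets $g'N\subseteq gS$. By (a), it lies in $gS$.

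(d) Take $L=2\rho$ in Definition \ref{def:stencil}. For large $n$, two times of $T(w)$ provide $g$, $g'$
satisfying the hypotheses of (c) with $S=S'=A$. Hence $gB\cap g'B=\es$.

(e) Let $C$ be such a component, and note that $V\setminus C$ is connected. By Lemma \ref{lem:transl}, there are
disjoint translates $g_1S$, $g_2S$ with $g_1N\cup g_2N\subseteq C$. By (a), $V\setminus C$ is contained in or disjoint
from each $g_iS$. It cannot be contained in both, so $g_i(S\cup N)\subseteq C$ for some $i$.

(f) By Lemma \ref{lem:transl}, there exist $g_n\in\Ga$ with $\La(a,n)\subseteq g_n(B\setminus N)$. The connected set
$g_n(A\cup N)$ contains $g_na$ and is disjoint from $\La(a,n)$. By (E2), a subsequence of $(g_na)$ converges to an end,
and this end has the stated property.
\end{proof}

\begin{definition}
Let $g,g'\in\Ga$ satisfy $g'B\subseteq gB$. A \emph{$(g,g')$-passage} is an admissible walk $(v_0,\dots,v_n)$, with
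$n\ge1$, such that
\[
v_0=ga,\qquad v_1=gb,\qquad v_n=g'a,\qquad v_1,\dots,v_n\in gB\cap g'A.
\]
\end{definition}

A $(g,g')$-passage lies in $g'A$, whereas a $(g',g'')$-passage lies in $g'B$ apart from its initial vertex. It
follows that their concatenation is admissible, and is a $(g,g'')$-passage.

\begin{lemma}\label{lem:marker}
Some member of $\sP$ occurs in some passage.
\end{lemma}

\begin{proof}
Let $\xi$ be the end of Lemma \ref{lem:geom}(f), let $q$ be given by Theorem \ref{thm:equiv}(b), and write
$\eta=q_{+\oo}\ne\xi$. We may suppose that $q[0,r]$ is an occurrence of a member of $\sP$. Choose a finite set $K$
so large that $C_-=C(K,\xi)$ and $C_+=C(K,\eta)$ are distinct, and
\[
q_i\notin C_-\text{ for } i\ge0,\qquad q_i\notin C_+\text{ for } i\le r.
\]
Choose $s<0$ and $t>r$ with $q_s\in C_-$ and $q_t\in C_+$. Let $K'$ be a finite connected set containing $K$ and
$q[s,t]$. By Lemma \ref{lem:geom}(d)--(f), there exist $g,g'\in\Ga$ with
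\[
g(A\cup N)\subseteq C(K',\xi)\subseteq C_-,\qquad g'(B\cup N)\subseteq C(K',\eta)\subseteq C_+.
\]
In particular, $g'B\subseteq C_+\subseteq gB$, $C_-\subseteq g'A$, and $q[s,t]\subseteq gB\cap g'A$.

By Lemma \ref{lem:geom}(b), there is a SAW in $C_-\cap gB$ from $gb$ to $q_s$. Stop it at its first vertex in $q[s,t]$,
which is some $q_i$ with $s\le i<0$. Similarly, there is a SAW in $C_+\cap g'A$ from $g'a$ that meets $q[s,t]$ only in
its last vertex $q_j$, where $r<j\le t$. The step from $ga$ to $gb$, the first SAW, the walk $q[i,j]$, and the reversal
of the second SAW make up a $(g,g')$-passage containing $q[0,r]$.
\end{proof}

After a translation, we may fix $p\in\sP$ and a $(1,g_*)$-passage $y$ in which $p$ occurs. The \emph{weight} of a finite
walk $v$ is defined to be $\ka^{-|v|}$. For an integer $R\ge1$, we call a finite $\sP$-free walk $v$
\emph{$R$-descending} if either $|v|=0$, or $v$ is a subwalk of a passage with at most $|v|+R$ steps.

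\begin{lemma}\label{lem:desc}
For every $R$ there exists $M_R<\oo$ such that the $R$-descending walks starting at any given vertex have total weight
at most $M_R$.
\end{lemma}

\begin{proof}
Let $\sB$ be the set of walks $v$ that have at most $R$ occurrences of $p$ and are $(1,g_v)$-passages for some
$g_v\in\Ga$. Fix one such $g_v$ for each $v\in\sB$, and let $Z(z)=\sum_{v\in\sB}z^{|v|}$. Given
$v^1,\dots,v^k\in\sB$, we concatenate the $2k$ passages
\[
v^1,\quad g_{v^1}y,\quad g_{v^1}g_*v^2,\quad g_{v^1}g_*g_{v^2}y,\quad\dots.
\]
The result is an admissible walk from $a$ with at most $k(R+|y|+|p|)$ occurrences of $p$. Each copy of $y$ begins a
fixed number of steps before one of them. Given this walk, there are thus at most $D^k$ possibilities for the
positions of the copies of $y$, where $D=2^{R+|y|+|p|}$. The positions determine $v^1$, hence $g_{v^1}$, hence $v^2$,
and so on. Therefore, for $0<z<1/\ka$,
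\[
\bigl(Z(z)z^{|y|}\bigr)^k\le D^k\sum_{n=0}^\oo c_nz^n<\oo.
\]
Let $k\to\oo$ and then $z\uparrow1/\ka$, to obtain $Z(1/\ka)\le D\ka^{|y|}$.

Now let $v$ be an $R$-descending walk from a vertex $x$, with $|v|\ge1$, and consider a $(g,g')$-passage that extends
it by at most $R$ steps. Since $v$ is $\sP$-free, this passage has at most $R$ occurrences of $p$, and so it belongs to
$g\sB$. Also, $d(x,ga)\le R$. The set $g\sB$ depends only on the gate $(gA,gB,ga,gb)$. This gate is determined by $ga$,
$gb$, and the set of edges between $gA$ and $gB$, all of which lie within $\La(x,R+\rho)$. The number of relevant sets
$g\sB$ is therefore bounded uniformly in $x$. Each passage arises from at most $(R+1)^2$ walks $v$, each having at most
$\ka^R$ times its weight. The lemma follows.
\end{proof}

\subsection{Cutting a walk at its gates}\label{ssec:pieces}

A \emph{piece} is a $\sP$-free walk from $\ga a$ to $\ga'a$ that lies in $\ga A\cap\ga'A$, where $\ga,\ga'\in\Ga$
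satisfy $d(\ga a,\ga'a)>2\rho$. By Lemma \ref{lem:geom}(c), we then have
\begin{equation}\label{eq:disj}
\ga B\cap\ga'B=\es.
\end{equation}
Let $Y$ be the total weight of the pieces starting at $a$.

\begin{lemma}\label{lem:Y}
We have that $Y<\oo$.
\end{lemma}

\begin{proof}
\emph{Case 1: $A$ has two disjoint translates.}
Some infinite component of $G-N$ lies in $B$. By Lemma \ref{lem:geom}(e), there exists $f\in\Ga$ with
$f(A\cup N)\subseteq B\setminus N$. By Lemma \ref{lem:geom}(b), there is a SAW from $fb$ to $b$ within $B\cap fB$. Let
$\pi$ be this SAW with $fa$ added at the start and $a$ at the finish. Let $u$ be a piece, with $\ga$, $\ga'$ as above.
By \eqref{eq:disj}, we have $\ga'B\subseteq\ga A\subseteq\ga fB$ and $\ga B\subseteq\ga'A$. Hence $\ga\pi$ followed by
$u$ is a $(\ga f,\ga')$-passage. Every piece is therefore $|\pi|$-descending, and $Y<\oo$ by Lemma \ref{lem:desc}.

\smallskip
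\emph{Case 2: any two translates of $A$ intersect.}
(The example to keep in mind is a regular tree, with $\Ga$ the stabilizer of an end.) We shall split each piece into
two descending walks, one of them reversed. There are three steps.

\smallskip
\emph{Step 1. There exists $R_1$ such that every finite connected set $U\ne\es$ lies in some $gB$ with
$d(ga,U)\le R_1$.}

By Lemma \ref{lem:transl} and quasi-transitivity, there is an integer $R_0$ such that, for every vertex $x$, some
$g'\in\Ga$ satisfies
\begin{equation}\label{eq:near}
\La(x,\rho)\subseteq g'B,\qquad d(x,g'a)\le R_0.
\end{equation}
Let $R_1=2(R_0+2\rho+1)$. By Lemma \ref{lem:transl}, there exists $g$ with $U\subseteq gB$, and we choose it to
minimize $d(ga,U)$. Suppose that $d(ga,U)>R_1$. Let $\pi$ be a shortest SAW from $ga$ to $U$, let $x$ be its vertex
at distance $R_1/2$ from $ga$, and let $g'$ satisfy \eqref{eq:near}. Then
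\[
d(ga,g'a)>2\rho,\qquad 2\rho<d(g'a,U)<d(ga,U).
\]
By Lemma \ref{lem:geom}(a) and the choice of $g$, we have $U\subseteq g'A$.

The union of $\La(x,R_0)$ and the part of $\pi$ after $x$ is connected, is disjoint from $gN$, and meets $U$. It
therefore lies in $gB$, so that $g'a\in gB$. If also $ga\in g'B$, Lemma \ref{lem:geom}(c) would give
$gA\cap g'A=\es$, which is excluded. Hence $ga\in g'A$.

Thus $\pi$ starts and finishes in $g'A$, and passes through $x\in g'B$. It must visit $g'(\pd\cap A)$ both before and
after $x$. By \eqref{eq:near}, these visits are more than $2\rho$ steps apart. This is impossible, since $\pi$ is a
shortest SAW and any two vertices of $g'N$ are within distance $2\rho$.

\smallskip
\emph{Step 2. There exists $R$ with the following property. For every piece $u=(u_0,\dots,u_n)$, there exist
$m\in[0,n]$ and $g\in\Ga$ such that $u_0\in gB$, $d(ga,u_m)\le R$, and both $u[m,n]$ and the reversal of $u[0,m]$
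are $R$-descending.}

Let $\ga$, $\ga'$ be as in the definition of a piece, and apply Step 1 to $U=u\cup\ga N\cup\ga'N$ to obtain $g$. The
connected set $gA$ is disjoint from $\ga N$ and meets $\ga A$, so that $gA\subseteq\ga A$. That is,
$\ga B\subseteq gB$, and similarly $\ga'B\subseteq gB$. We have $d(ga,u)\le R_1+\rho$. By Lemma \ref{lem:geom}(b),
there is a SAW from $gb$ to $u$ within $gB\cap\La(ga,R_1+\rho)$. Add $ga$ at its start, and stop it at its first vertex $z$
in $u\cup\ga B\cup\ga'B$. Call the result $\pi$, and note that $z\ne ga$. There are three possibilities.
\begin{itemize}
\item Suppose $z=u_m$ for some $m$. Then $\pi$ followed by $u[m,n]$ is a $(g,\ga')$-passage, and $\pi$ followed by
the reversal of $u[0,m]$ is a $(g,\ga)$-passage.
\item Suppose $z\in\ga B$, so that $z\in\ga\pd$. Extend $\pi$ by a SAW in $\ga(B\cap N)$ from $z$ to $\ga b$, then by
the step to $\ga a=u_0$, and then by $u$. By \eqref{eq:disj}, this is a $(g,\ga')$-passage. We take $m=0$.
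\item Suppose $z\in\ga'B$. We argue as in the last case with $u$ reversed, and take $m=n$.
\end{itemize}
The claim of Step 2 follows, with $R=|\La(a,R_1+\rho)|+|N|$.

\smallskip
\emph{Step 3. Summation.}
The group $\Ga$ need not be unimodular, so the reversal in Step 2 requires some care. Let
$P=\{ga: g\in\Ga,\ a\in gB\}$. Suppose that $a\in gB\cap g'B$ and $d(ga,g'a)>2\rho$. Both $gA\cap g'A$ and
$gB\cap g'B$ are non-empty, so Lemma \ref{lem:geom}(c) shows that $gB$ and $g'B$ are nested, say $g'B\subseteq gB$.
Then $ga\in g'A$, and every walk from $a$ to $ga$ meets $g'N$. Hence
\[
d(a,ga)\ge d(a,g'a)+d(g'a,ga)-2\rho>d(a,g'a).
\]
It follows that two members of $P$ at the same distance from $a$ are within distance $2\rho$ of one another. Let $P_j$ be
the set of vertices $x$ with $d(a,x)=j$ and $d(x,P)\le R$. Then $P_j$ is covered by $2R+1$ balls of radius $R+2\rho$, and
so $J:=\sup_j|P_j|<\oo$.

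Let $\phi(x,j)$ be the total weight of the $R$-descending walks that start at $x$ and finish at distance $j$ from $x$.
It depends on $x$ only through its orbit, and $\sum_j\phi(x,j)\le M_R$. For a piece starting at $a$, the vertex $u_m$
of Step 2 lies in some $P_j$. Therefore,
\[
Y\le\sum_{j\ge0}\sum_{x\in P_j}\phi(x,j)M_R\le JM_R\sum_{o\in O}\sum_{j\ge0}\phi(o,j)\le J|O|M_R^2<\oo.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gate}
If the stencil of some gate is abundant, then $\la<\ka$.
\end{proposition}

\begin{proof}
Take $L=2\rho$ in Definition \ref{def:stencil}. On cutting $w\in W_n$ at any $k+1$ times of $T(w)$, we obtain an initial
walk, $k$ pieces, and a final walk. Together these determine $w$ and the chosen times. The pieces starting at any
given translate of $a$ have total weight $Y$. By summing over the parts one at a time,
\[
|W_n|\binom{\lceil\al n\rceil}{k+1}\ka^{-n}\le\Bigl(\sum_{m=0}^nc_m\ka^{-m}\Bigr)^2Y^k=e^{o(n)}Y^k.
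\]
Let $k=\lfloor\de n\rfloor$ with $0<\de<\al$. On taking $n$th roots and passing to the limit, we obtain
$\la\le\ka(\de Y/\al)^\de$. By Lemma \ref{lem:Y}, this is less than $\ka$ for sufficiently small $\de$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(c)}]
Let $\sS$ consist of all switches and all stencils of gates. By Lemmas \ref{lem:link} and \ref{lem:gate}, every doubly
infinite $\sP$-free walk is fitted by a member of $\sS$. By Proposition \ref{prop:abund}, some member of $\sS$ is
abundant. Hence $\la<\ka$, by Proposition \ref{prop:switch} or Proposition \ref{prop:gate}.
\end{proof}

\section{Theorems \ref{thm:main} and \ref{thm:crit}: proofs and extension}\label{sec:trail}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
We use the trail model, with $\Ga=\Aut(G)$ and with $\sP$ the set of all cycles of $G$. The $\sP$-free walks are the
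SAWs, so that $\ka(\sP)=\mu$ and $\ka=\mut$. The claim is the equivalence of (b) and (c) in Theorem \ref{thm:equiv}.
\end{proof}

An \emph{isthmus} is an edge that lies in no cycle. Its deletion leaves two components, called its \emph{sides}. We
prove the following extension of the main assertion of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:deg4}
Let $G\in\sQ$ contain a cycle. If every vertex has degree at least $4$, and no isthmus has a finite side, then
$\mu<\mut$.
\end{theorem}

There are two lemmas, according to whether or not $G$ has an isthmus.

\begin{lemma}\label{lem:noisth}
Suppose that $G$ has no isthmus and that every vertex has degree at least $4$. Every doubly infinite SAW $w$ can be turned
into a trail that is not a SAW, by replacing a finite subwalk by another finite walk.
\end{lemma}

\begin{proof}
Suppose that the claim fails for $w$. It then fails also for every SAW obtained from $w$ by a finite replacement. Note
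first that
\begin{equation}\label{eq:nocycle}
\text{no cycle through a vertex of $w$ is edge-disjoint from $w$,}
\end{equation}
since such a cycle could be inserted into $w$.

For $i\ne j$, a \emph{link} from $i$ to $j$ is a SAW from $w_i$ to $w_j$ that has no edge and no interior vertex in $w$.
It is \emph{forward} if $j>i$, and \emph{backward} otherwise. Every edge at $w_i$ that is not in $w$ begins a link from $i$.
Indeed, we may follow a cycle containing this edge until it next meets $w$, and by \eqref{eq:nocycle} this does not happen
at $w_i$.

Consider two links from $i$ with different first edges. They have no common vertex except $w_i$, since otherwise their
union would contain a cycle contradicting \eqref{eq:nocycle}. We claim that
\begin{equation}\label{eq:opp}
\text{one of the two links is forward and the other is backward.}
\end{equation}
Suppose that they lead to $j$ and $k$, where $i<j<k$. We may follow $w$ to $w_j$, return to $w_i$ along the first link,
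take the second link to $w_k$, and continue along $w$. This trail visits $w_i$ twice, a contradiction. The case of two
backward links is symmetric, and \eqref{eq:opp} is proved. Since degrees are at least $4$, from every $i$ there are a
forward link and a backward link with different first edges.

We may assume that some link joins indices that differ by $2$ or more. If none does, take a link from $0$ to $1$. It has at
least two steps, because $G$ is simple. After substituting it for the edge $\langle w_0,w_1\rangle$, we have a SAW for which
that edge is a link of the required kind. By shifting indices, we may now suppose that there is a link $\pi$ from $-1$
to some $k\ge1$.

Let $\pi^-$ and $\pi^+$ be links with different first edges, leading from $0$ to $i<0$ and to $j>0$ respectively. If $\pi^-$
met the interior of $\pi$, we could follow it to the first such vertex and continue along $\pi$ to $w_k$. This would be a
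forward link from $0$ whose first edge differs from that of $\pi^+$, contrary to \eqref{eq:opp}. In the same way, $\pi^+$
avoids the interior of $\pi$. Moreover, neither of $\pi^\pm$ contains both endvertices of $\pi$. The three links are
therefore edge-disjoint.

Follow $w$ as far as $w_i$, and then take $\pi^-$ in reverse to $w_0$. Proceed as follows.
\begin{itemize}
\item If $j\le k$, take $\pi^+$ to $w_j$, follow $w$ in reverse to $w_{-1}$, take $\pi$ to $w_k$, and continue along $w$.
\item If $j>k$, step to $w_{-1}$, take $\pi$ to $w_k$, follow $w$ in reverse to $w_0$, take $\pi^+$ to $w_j$, and
continue along $w$.
\end{itemize}
In either case we have a trail that visits $w_0$ twice, a contradiction.
\end{proof}

\begin{lemma}\label{lem:isth}
Let $G$ satisfy the hypotheses of Theorem \ref{thm:deg4} and have an isthmus. For every end $\xi$, there is a doubly infinite
trail $q$, which is not a SAW, such that $q_{-\oo}=\xi\ne q_{+\oo}$.
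\end{lemma}

\begin{proof}
Fix an isthmus. The rays converging to $\xi$ lie eventually in one of its sides. The other side is infinite, and so contains a
cycle by Lemma \ref{lem:transl}. Take a shortest SAW whose first step crosses the isthmus into this other side, and whose last
vertex $v$ lies in a cycle. Its last edge $\langle x,v\rangle$ is an isthmus: either it is the original one, or $x$ lies in no
cycle. The side containing $x$ contains a ray from $x$ to $\xi$. Let $G'$ be the side containing $v$. Then $G'$ is infinite,
$v$ has degree at least $3$ in $G'$, and $v$ lies in a cycle of $G'$. It suffices to find an infinite trail of $G'$ that starts
at $v$ and revisits $v$.

Some component $D$ of $G'-v$ contains two neighbours of $v$. If another component is infinite, we traverse a cycle through $v$
and $D$, and then follow a ray in that other component. We may thus assume that $D$ is the only infinite component. If there is a
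finite component, it contains two neighbours of $v$, since no isthmus has a finite side. We then traverse a cycle through $v$ and
this component, and follow a ray in $D$.

In the remaining case, $D$ contains three neighbours $n_1$, $n_2$, $n_3$ of $v$. Let $(z_0,z_1,\dots)$ be a ray of $D$ with
$z_0=n_1$, and let $\pi$ be a SAW of $D$ from $n_2$ to $n_3$. If they are disjoint, we traverse the cycle formed by $v$ and
$\pi$, and then follow the ray. Otherwise, let $z_i$ and $z_j$ be the first and last vertices of $\pi$ that lie in the ray. On
interchanging $n_2$ and $n_3$ if necessary, we have $i\le j$. Go from $v$ to $n_1$, along the ray to $z_i$, along $\pi$ in reverse
to $n_2$, and back to $v$. Then go to $n_3$, along $\pi$ in reverse to $z_j$, and onwards along the ray. This is a trail as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg4}]
We check the criterion of Theorem \ref{thm:crit}. If $G$ has an isthmus, it holds by Lemma \ref{lem:isth}. Suppose that $G$ has
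none. If there are several ends, apply Lemma \ref{lem:noisth} to a doubly infinite SAW joining the given end $\xi$ to another end.
If there is one end, apply it to any doubly infinite SAW. Such a SAW exists by K\"onig's lemma, since there are arbitrarily long
SAWs whose midpoints lie in the finite set $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ is a tree, or has degree at most $3$, then every doubly infinite trail is a SAW, and $\mu=\mut$ by Theorem \ref{thm:crit}.

For the converse it suffices, by Theorem \ref{thm:deg4}, to show that no isthmus of $G\in\sG$ has a finite side. Suppose that the
isthmus $\langle x,v\rangle$ has a finite side $D$, containing $v$. An automorphism taking $x$ to $v$ yields an isthmus
$\langle v,v'\rangle$ whose side $D'$ containing $v'$ satisfies $|D'|=|D|$. Since $G$ is infinite, $v'\ne x$. Therefore
$D'\subseteq D\setminus\{v\}$, a contradiction.
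\end{proof}

\begin{example}\label{ex:sharp}
The conditions in Theorems \ref{thm:deg4} and \ref{thm:crit} are illustrated by two graphs of $\sQ$.
\begin{enumerate}
\item Attach a copy of the complete graph $K_5$, by a single edge, to each vertex of the $4$-regular tree. There are cycles, and all
degrees are at least $4$. However, every doubly infinite trail stays in the tree, so that $\mu=\mut$. The assumption on isthmuses in
Theorem \ref{thm:deg4} therefore cannot be removed.
\item Replace each edge of $\ZZ$ by two paths of length $2$, to form a chain of squares. There are doubly infinite trails that repeat
infinitely many vertices, but every trail joining the two ends is a SAW. Thus $\mu=\mut$, and the condition on tails in
Theorem \ref{thm:crit}(b) cannot be removed.
\end{enumerate}
\end{example}

\begin{remark}
Whenever $\mu<\mut$, some cycle is a proper pattern for trails, by Theorem \ref{thm:equiv}. By Theorem \ref{thm:pattern}, there
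exists $\eps>0$ such that all but an exponentially small fraction of $n$-step trails go round more than $\eps n$ translates of this
one cycle.
\end{remark}

\begin{remark}
Let $G\in\sG$ have degree at least $4$ and a height function, not necessarily transitive. By \cite[Thm 6.1]{Gr}, $\mu<\mut$ if and
only if some cycle is `t-bridgeable' in the terminology of that paper. It is asked in \cite[Question 6.3]{Gr} whether such a cycle
must exist when $G$ is not a tree. That equivalence and Theorem \ref{thm:main} show that it must.
\end{remark}

\end{document}
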